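\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\def\tb{\mathit{tb}}
\def\mtb{\overline{\mathit{tb}}}
\def\ttb{\overline{\mathit{tb}}{}^{\,*}}
\def\msl{\overline{\mathit{sl}}}
\def\lk{\mathit{lk}}
\def\HKh{\mathit{HKh}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}

\begin{document}

\title{A stable Khovanov bound for the Thurston--Bennequin number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen both sides of Ng's Khovanov bound for the Thurston--Bennequin number. The resulting stable bound, a limit over cables, is sharp for every knot built from alternating knots by cabling and connected sum. It is the best bound that the Khovanov homology of Legendrian satellites can give by Ng's inequality. We also show that it is not sharp for all knots, and that the Kauffman and HOMFLYPT bounds, applied to satellites, fail on the same examples.
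\end{abstract}

\maketitle

\section{Introduction}

Every oriented link type $K$ has Legendrian representatives in $(\R^3,\ker(dz-y\,dx))$, and their Thurston--Bennequin numbers attain a maximum $\mtb(K)$. Fix a field $\F$, write $i$ and $j$ for the quantum and homological gradings on Khovanov homology, and set
\[
\kappa(K)=\min\{i-j \mid \HKh^{i,j}(K;\F)\neq 0\}.
\]
The \textit{Khovanov bound} of Ng \cite{Ng1} is the inequality $\mtb(K)\le\kappa(K)$. Its weak form is the case $\F=\Q$. Its strong, integral form is the minimum over the prime fields, by universal coefficients. It is sharp for alternating links, but not for all torus knots. Later work includes the following:
\begin{itemize}
\item the bound is sharp for $+$adequate links, a class containing all alternating and positive links \cite{Kal};
\item odd Khovanov homology gives a bound of the same form \cite{Shu};
\item the Khovanov and Kauffman bounds fit a common skein template, and no bound of that kind is sharp for $\overline{10_{132}}$, the mirror of $10_{132}$ \cite{Ng3};
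\item applying the Khovanov bound to $2$-cables settles this knot, and completes the table of $\mtb$ through $11$ crossings \cite{Ng2};
\item the Kauffman bound for cables is governed by representations of the Chekanov--Eliashberg algebra \cite{NR}, which exist for the negative torus knots studied in \cite{Siv}.
\end{itemize}
In \cite{Ng2}, Ng observed that one can use cables with any number of strands. He raised the possibility that the HOMFLYPT bound for cables computes the maximal self-linking number $\msl$ of every knot, and that something similar holds for $\mtb$. This paper works out how far the method goes.

Let $\lk(K)$ be the sum of the pairwise linking numbers of the components of $K$, and put $\lambda(K)=\kappa(K)-2\lk(K)$. Let $K^n_f$ be the result of replacing each component by $n$ coherently oriented parallel copies with framing $f$. Define
\[
\kappa_n(K)=\lim_{f\to\infty}\lambda(K^n_f)+2n\,\lk(K),\qquad
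\kappa_\infty(K)=\lim_{n\to\infty}\frac{\kappa_n(K)}{n}.
\]
Thus $\kappa_1=\kappa$, and for a knot, $\kappa_n(K)=\kappa(K^n_f)-n(n-1)f$ when $f$ is large.

We also enlarge the other side of the inequality. A \textit{twisted front} is a link diagram $D$ that is a front outside finitely many boxes, where the $i$th box contains a negative half twist on $m_i$ horizontal strands. With $w$ the writhe and $c$ half the number of cusps, set
\[
\tb(D)=w(D)-c(D)-\tfrac12\sum_i m_i .
\]
Let $\ttb(K)$ be the largest value of $\tb$ on twisted fronts for $K$.

\begin{theorem}[stable Khovanov bound]\label{thm:main}
For any link $K$ the limits above exist, and
\[
\mtb(K)\ \le\ \ttb(K)\ \le\ \kappa_\infty(K)=\inf_n\frac{\kappa_n(K)}{n}\ \le\ \kappa(K).
\]
\end{theorem}

All three inequalities can be strict, and the first and last gaps are unbounded. Moreover, for any $N$ there is a link on which $\lfloor\kappa_\infty\rfloor$ is sharp while $\lfloor\kappa_n/n\rfloor$ is not sharp for any $n\le N$. So the stable bound is strictly stronger than the bound from any fixed cable, including the $2$-cable. See Section~\ref{sec:comp}.

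Write $K_{p,q}$ for the cable knot of slope $q/p$, where $p\ge2$ and $\gcd(p,q)=1$. Let $\C$ be the smallest class of knots that is closed under cabling and connected sum, and contains all $+$adequate knots and all cables $J_{p,q}$ of arbitrary knots $J$ with $q<p\,\mtb(J)$. In particular, $\C$ contains all alternating, positive, torus and iterated torus knots.

\begin{theorem}\label{thm:sharp}
If $K\in\C$, then $\mtb(K)=\kappa_\infty(K)=\kappa_2(K)/2$ over every field. If $K\in\C$ is nontrivial, then
\[
\mtb(K_{p,q})=pq-\max\{0,\ q-p\,\mtb(K)\}.
\]
\end{theorem}

For torus knots, $\mtb$ was computed in \cite{EH1}. The cabling formula is known by contact-geometric methods for most slopes outside the interval from $\mtb(K)$ to $\mtb(K)+1$ \cite{LS,CEM}. Inside that interval it fails for the unknot and for the knots of Yasui \cite{Yas}. That interval controls the \textit{contact width} \cite{EH3}, the supremum of the dividing slopes of convex tori bounding solid tori of type $K$.

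\begin{corollary}\label{cor:width}
Every nontrivial knot $K\in\C$, and in particular every nontrivial alternating knot, has contact width $\mtb(K)$.
\end{corollary}

Nothing is gained by using other satellites. Let $P$ be a Legendrian link in $J^1(S^1)$ with winding number $s$ and $\tb(P)=w(P)-c(P)$, and let $P_f(K)$ be the $f$-framed satellite of a knot $K$ with pattern $P$. If $f\le\mtb(K)$, the Legendrian satellite construction \cite{NT} and the Khovanov bound give
\begin{equation}\label{eq:test}
\kappa(P_f(K))\ \ge\ s^2f+\tb(P).
\end{equation}
A pattern violating \eqref{eq:test} therefore proves that $\mtb(K)<f$.

\begin{theorem}\label{thm:sat}
Let $K$ be a knot and $f$ an integer. Then \eqref{eq:test} holds for all Legendrian patterns $P$ if and only if $f\le\kappa_\infty(K)$.
\end{theorem}

One would most like to have $\kappa_\infty=\mtb$ for all knots. This is false, and rounding down does not repair it.

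\begin{theorem}\label{thm:gap}
Let $K_r$ be the connected sum of $r$ copies of $\overline{10_{132}}$. Then $\kappa_\infty(K_1)=\ttb(K_1)=-1/2$, and
\[
\mtb(K_r)=\msl(K_r)=-1,\qquad \kappa_\infty(K_r)\ge\ttb(K_r)\ge r/2-1 .
\]
For $f\le r/2-1$, inequality \eqref{eq:test} holds for $K_r$ and every $P$, also when $\kappa$ is replaced by the odd Khovanov, Kauffman or HOMFLYPT bound. The HOMFLYPT bound for $(K_r)^n_0$ is at least $n(r/2-1)$ for every $n$.
\end{theorem}

Hence cabling does not make any of these bounds sharp in general, for $\mtb$ or for $\msl$, which rules out the possibility raised in \cite{Ng2}. Earlier, Stoimenow \cite{Sto} found a knot on which the $2$-cabled HOMFLYPT bound for braid index fails, and Kawamuro \cite{Kaw} used skein relations to show that the uncabled bound can fail by any amount.

Theorems~\ref{thm:main} and~\ref{thm:sat} are proved in Section~\ref{sec:bound}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:cables}. Section~\ref{sec:comp} contains the examples, including Theorem~\ref{thm:gap}.

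\section{The stable Khovanov bound}\label{sec:bound}

We begin with notation. At a double point of a front the strand of smaller slope lies on top, and $\tb=w-c$. Tangles have their ends on the left and right sides of a rectangle, numbered from the top, and are composed from left to right. A \textit{front tangle} is the part of a front in such a rectangle. We write $\sigma_i$ for a double point between strands $i$ and $i+1$, so that positive braids are front tangles. We write $e_i$ for a right cusp joining these strands followed by a left cusp restoring them, so that $c(e_i)=1$. The positive half twist on $N$ strands is $\Delta_N$, and $|B|$ is the length of a positive braid $B$. Finally, $D[T]$ is a diagram with the tangle $T$ in a specified rectangle.

For a diagram $D$, put $\beta(D)=\kappa(D)-w(D)$. This is the lowest degree of the shifted Khovanov homology of \cite{Ng1}. It does not depend on orientations, it is additive under split union, and it is $-1$ on a crossingless circle. The \textit{defect} of a front $F$ is
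\[
\delta(F)=\beta(F)+c(F)=\kappa(F)-\tb(F)\ \ge 0 .
\]
The shifted homology $H^*$ fits into the exact sequence \cite[Lemma 6]{Ng1}
\[
\cdots\to H^d(D[e_i])\to H^d(D[\sigma_i])\to H^d(D[1])\to H^{d-1}(D[e_i])\to\cdots,
\]
which gives
\begin{align}
\beta(D[\sigma_i])&\ge\min\{\beta(D[1]),\ \beta(D[e_i])\},\label{eq:s1}\\
\beta(D[1])&\ge\min\{\beta(D[\sigma_i]),\ \beta(D[e_i])+1\},\label{eq:s2}\\
\beta(D[e_i])&\ge\min\{\beta(D[\sigma_i]),\ \beta(D[1])-1\}.\label{eq:s3}
\end{align}

If the components of a diagram are divided into two subdiagrams $D'$ and $D''$, the Batson--Seed spectral sequence \cite{BS} gives $\dim H^d(D'\cup D'')\ge\dim H^d(D'\sqcup D'')$ for all $d$. Hence
\begin{equation}\label{eq:BS}
\beta(D'\cup D'')\le\beta(D')+\beta(D''),\quad\text{that is,}\quad \lambda(K'\cup K'')\le\lambda(K')+\lambda(K'').
\end{equation}

Let $X$ be a tangle with $N$ left ends and $k$ right ends, and let $X^{(a)}$ be $X$ turned over $a$ times about the horizontal axis. Turning over a front tangle reflects it in that axis, giving another front tangle. The tangles $\Delta_N^aX$ and $X^{(a)}\Delta_k^a$ are isotopic. A half twist on $N$ strands whose directions sum to $s$ has writhe $(s^2-N)/2$, and $s$ is the same on both sides of $X$. Since $\beta+w$ is a link invariant, we get
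\begin{equation}\label{eq:flip}
\beta(D[\Delta_N^aX])=\beta(D[X^{(a)}\Delta_k^a])+a(N-k)/2\qquad(a\in\mathbb{Z}).
\end{equation}

Our first lemma is a version for tangles of the induction in \cite{Ng1}. Call a right cusp of a front tangle $Q$ \textit{closing} if its two branches are connected within the part of $Q$ strictly to its left, viewed as a plane graph. Let $\rho(Q)$ be the number of closing cusps.

\begin{lemma}\label{lem:sweep}
For any $D[Q]$ with $Q$ a front tangle, there is a tangle $V$ without crossings or closed components such that $\beta(D[Q])\ge\beta(D[V])-\rho(Q)$. In particular, a front with a nonclosing right cusp has positive defect.
\end{lemma}

\begin{proof}
Sweep $Q$ from left to right, replacing the swept part by a crossingless tangle $V$ obtained from one of its resolutions by deleting circles. A left cusp is absorbed into $V$. So is a right cusp, unless it creates a circle. In that case the cusp is closing, and deleting the circle raises $\beta$ by $1$. At a double point $\sigma_i$, if $V$ joins ends $i$ and $i+1$, then $V\sigma_i$ is $V$ with a negative kink, and removing the kink lowers $\beta$. Otherwise neither $V$ nor $Ve_i$ has a circle, and by \eqref{eq:s1} we may replace $V\sigma_i$ by one of them without raising $\beta$. For the last claim, take $Q$ to be the whole front.
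\end{proof}

The next lemma lets us insert positive twisting at will. It is a finite substitute for the decomposition of the identity into categorified projectors \cite{Roz,CH}.

\begin{lemma}\label{lem:expand}
Let $D[1]$ have $N$ horizontal strands in its rectangle, and let $a\ge0$. There are $k\le N$ with $k\equiv N \pmod 2$, and front tangles $X$ from $N$ to $k$ strands and $Y$ from $k$ to $N$ strands, such that
\[
\beta(D[1])\ge\beta(D[X\Delta_k^aY])+c(X)+c(Y).
\]
\end{lemma}

\begin{proof}
We use only the following weak form of \eqref{eq:s2}:
\begin{equation}\label{eq:weak}
\beta(D[1])\ge\min\{\beta(D[\sigma_i]),\ \beta(D[\sigma_i^2]),\ \beta(D[e_i])+1\}.
\end{equation}
Induct on $N$, and fix a positive word for $\Delta_N^a$. Suppose that $\beta(D[1])\ge\beta(D[BW])$, where $B$ is a positive braid and $W$ is a final segment of this word. At the start both are empty. If $W$ is the whole word, take $X=B$ and $Y=1$. If not, let $\sigma_i$ be the letter preceding $W$, and apply \eqref{eq:weak} between $B$ and $W$. Either we can lengthen $W$ by one letter, replacing $B$ by $B\sigma_i$ if necessary, or $\beta(D[1])\ge\beta(D[Be_iW])+1$. In the second case, apply the induction hypothesis to the $N-2$ strands crossing a vertical line between the two cusps of $e_i$.
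\end{proof}

\begin{proposition}\label{prop:twisted}
If $D$ is a twisted front with boxes of sizes $m_i$, then
\[
\kappa(D)\ge w(D)-c(D)-\sum_i\lfloor m_i/2\rfloor .
\]
\end{proposition}

\begin{proof}
Induct on the number of boxes. With no boxes, this is the Khovanov bound. Otherwise, apply Lemma~\ref{lem:expand} with $a=1$ just to the right of a box $\Delta_m^{-1}$, and then use \eqref{eq:flip}:
\begin{align*}
\beta(D)&\ge\beta(D[\Delta_m^{-1}X\Delta_kY])+c(X)+c(Y)\\
&=\beta(D[X^{(1)}Y])+c(X)+c(Y)-(m-k)/2 .
\end{align*}
Now $D[X^{(1)}Y]$ is a twisted front with one box fewer, its value of $c$ is $c(D)+c(X)+c(Y)$, and $(m-k)/2\le\lfloor m/2\rfloor$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $F[\Delta_N^a]$ be a front, with $a\ge1$. Then $\min\{\delta(F[\Delta_N^aB]),\,a-1\}$ is the same for all positive braids $B$.
\end{lemma}

\begin{proof}
Use \eqref{eq:flip} to move $\Delta_N^a$ through $B$ and the right cusp of $e_i$. The result is a front with the same number of cusps, so $\delta(F[\Delta_N^aBe_i])\ge a$. Write $\delta_B=\delta(F[\Delta_N^aB])$. Then \eqref{eq:s1} and \eqref{eq:s2} give $\delta_{B\sigma_i}\ge\min\{\delta_B,a-1\}$ and $\delta_B\ge\min\{\delta_{B\sigma_i},a\}$.
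\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a diagram $D$ of $K$, let $D^{(n)}$ be its blackboard $n$-cable. Let $D^{(n)}[\mathbf a]$ have $\Delta_n^{a_j}$ inserted along the $j$th component, with each $a_j\ge0$ even. This represents an $n$-cable $L$ of $K$. The self-crossings of its components are $n$ copies of those of $D$, so
\[
\lambda(L)+2n\,\lk(K)=\beta(D^{(n)}[\mathbf a])+n\,w(D).
\]
If $D$ is a front, then $D^{(n)}[\mathbf a]$, drawn with nested cusps, is a front with $c=n\,c(D)$. Its defect is at most $n\,\delta(D)$ by \eqref{eq:BS}. By Lemma~\ref{lem:stable}, the defect is independent of $\mathbf a$ once every $a_j>n\,\delta(D)+1$. So $\lambda(L)$ is constant once all framings are large. Thus $\kappa_n$ exists, and for any diagram $D$ of $K$,
\begin{equation}\label{eq:kn}
\kappa_n(K)=\beta(D^{(n)}[\mathbf a])+n\,w(D)\qquad\text{when all $a_j$ are large.}
\end{equation}
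Since $K^{n+n'}_f=K^n_f\cup K^{n'}_f$, inequality \eqref{eq:BS} gives $\kappa_{n+n'}\le\kappa_n+\kappa_{n'}$. Hence $\kappa_n/n$ converges to its infimum, which is at most $\kappa_1=\kappa$.

Now let $D$ be a twisted front. As a braid, the $n$-cable of $\Delta_m^{-1}$ equals $\Delta_{mn}^{-1}$ followed by $\Delta_n$ on each of the $m$ bundles. So $D^{(n)}[\mathbf a]$ has the same link type and writhe as a twisted front with $c=n\,c(D)$ and boxes of sizes $nm_i$. Proposition~\ref{prop:twisted} and \eqref{eq:kn} give $\kappa_n(K)\ge n\,\tb(D)$. Finally, every front is a twisted front.
\end{proof}

The same construction shows that if $D$ is a twisted front for a knot $K$, $B$ is a positive $n$-braid and $f$ is large, then
\begin{equation}\label{eq:cabletb}
\ttb(B_f(K))\ge n\,\tb(D)+n(n-1)f+|B| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Let $D$ be a diagram of $K$ with writhe $f$, and cut $P$ open into a front tangle with $N$ ends on each side. Then $D^{(N)}[P]$ represents $P_f(K)$ and has writhe $s^2f+w(P)$. So \eqref{eq:test} says that
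\[
\beta(D^{(N)}[P])+c(P)\ge0 .
\]
By \eqref{eq:kn}, $\beta(D^{(k)}[\Delta_k^a])=\kappa_k(K)-kf$ for large even $a$. Thus \eqref{eq:test} for the patterns $\Delta_k^a$ implies $f\le\kappa_\infty(K)$.

Conversely, suppose that $f\le\kappa_\infty(K)$, and fix $P$. We claim that for large even $a$,
\begin{equation}\label{eq:V}
\beta(D^{(k)}[V\Delta_k^a])\ge0
\end{equation}
for all $k\le N$ and all $(k,k)$ tangles $V$ without crossings or closed components. There are finitely many such $V$. For $V=1$, the claim follows from $\kappa_k\ge k\kappa_\infty\ge kf$. Otherwise $V=V'V''$ factors through $j<k$ strands, and by \eqref{eq:flip},
\[
\beta(D^{(k)}[V\Delta_k^a])=\beta(D^{(k)}[V'\Delta_j^aV''])+a(k-j)/2 .
\]
A planar isotopy turns the diagram on the right into a front containing $\Delta_j^a$, with a number of cusps independent of $a$. So the first term on the right is bounded below, and the claim follows.

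With this $a$, apply Lemma~\ref{lem:expand} just to the right of $P$, and slide $Y$ once around $K$. The slide changes neither the link nor the writhe. With $Q=YPX$, we obtain
\[
\beta(D^{(N)}[P])+c(P)\ge\beta(D^{(k)}[Q\Delta_k^a])+c(Q).
\]
Since $\rho(Q)\le c(Q)$, the right side is nonnegative by Lemma~\ref{lem:sweep} and \eqref{eq:V}.
\end{proof}

We end this section by noting that twisted fronts constrain the other known skein bounds too. The Kauffman and HOMFLYPT bounds are the lowest degrees of those polynomials in the framing variable, minus $1$, with conventions as in \cite{Ng1}.

\begin{proposition}\label{prop:other}
Let $b$ be the odd Khovanov, Kauffman or HOMFLYPT bound on $\mtb$.
\begin{enumerate}
\item[(a)] Proposition~\ref{prop:twisted} holds with $b$ in place of $\kappa$. In particular, $\ttb\le b$.
\item[(b)] If $K$ is a knot and $f\le\ttb(K)$ is an integer, then $b(P_f(K))\ge s^2f+\tb(P)$ for every Legendrian pattern $P$.
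\item[(c)] The HOMFLYPT bound satisfies $b(K^n_0)\ge n\,\ttb(K)$ for every knot $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $\beta=b-w$. The proofs of Lemma~\ref{lem:expand} and Proposition~\ref{prop:twisted} need only \eqref{eq:weak} and the fact that $b$ is a link invariant bounding $\mtb$. Odd Khovanov homology has the same exact sequence as above \cite{ORS}, and so satisfies \eqref{eq:weak}. The Kauffman skein relation expresses the framed polynomial of $D[1]$ as a $\mathbb{Z}[z]$-linear combination of those of $D[\sigma_i^2]$, $D[\sigma_i]$ and $D[\sigma_ie_i]$. The last of these is $D[e_i]$ with a negative kink, so \eqref{eq:weak} follows. The HOMFLYPT relation does the same for oriented diagrams. Only one of the last two terms then appears, namely $D[\sigma_i]$ for parallel strands and $D[\sigma_ie_i]$ for antiparallel ones.

(b) By adding boxes of size $1$, we find a twisted front $D$ for $K$ with $\tb(D)=f$. Take $N$ vertical translates of $D$ outside the boxes, put $\Delta_{Nm_i}^{-1}$ in the boxes, and insert $P$. Each cusp of $D$, and each strand in a box, adds a negative half twist to the blackboard cable, for a total of $w(D)-f$ negative full twists. So this twisted front represents $P_f(K)$, and its writhe is $s^2f+w(P)+N(w(D)-f)$. Its cusps and boxes contribute $-c(P)-N(w(D)-f)$ to $\tb$, which is therefore $s^2f+\tb(P)$. Now use (a).

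(c) Let $D$ be a diagram of $K$ with writhe $0$. The $n$ strands of $D^{(n)}$ are parallel, so no $e_i$ arises in the proof of Lemma~\ref{lem:expand}. Hence for any $f\ge0$ there is a positive braid $B$ with
\[
b(K^n_0)=\beta(D^{(n)})\ge\beta(D^{(n)}[B\Delta_n^{2f}])=b(B_f(K))-n(n-1)f-|B| .
\]
Take $f$ large, and apply (a) and \eqref{eq:cabletb}.
\end{proof}

\section{Cables of alternating knots}\label{sec:cables}

This section proves Theorem~\ref{thm:sharp}. Call a front \textit{sharp} if its defect is $0$. This depends only on its link type and its $\tb$. From \eqref{eq:s3}, \eqref{eq:s2} and \eqref{eq:BS}, respectively, we read off three rules:
\begin{enumerate}
\item[(R1)] if $F[e_i]$ is sharp, then so is $F[1]$;
\item[(R2)] if $F[1]$ is sharp and $F[e_i]$ is not, then $F[\sigma_i]$ is sharp;
\item[(R3)] a union of sharp fronts, crossing one another in any way, is sharp.
\end{enumerate}

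Let $F^N$ denote the Legendrian $N$-copy of a front $F$, made of $N$ small vertical translates. Near a cusp of $F$ it differs from $N$ nested cusps by a negative half twist. If $F$ represents a knot $K$ with $\tb(F)=t$, and $B$ is a positive $N$-braid, then $F^N[B]$ represents $B_t(K)$ and has $\tb=N^2t+|B|$.

\begin{definition}
A front $F$ of a knot is \textit{robust} if $F^N[B]$ is sharp for every even $N$ and every positive $N$-braid $B$.
\end{definition}

Positive braids can be slid along the knot, so it does not matter where, or in how many pieces, $B$ is inserted. Taking $N=2$ and $B$ a high power of $\sigma_1^2$ shows that a robust front has $\kappa_2(K)=2\,\tb(F)$. By Theorem~\ref{thm:main}, we then have
\[
\tb(F)=\mtb(K)=\kappa_\infty(K)=\kappa_2(K)/2 .
\]
We construct robust fronts in four steps. The half twists in Steps~\ref{st:adequate} and~\ref{st:sum} are of the kind that arise in satellites of Lagrangian cobordisms \cite{GSY}.

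\begin{step}\label{st:adequate}
\textit{A nontrivial $+$adequate knot has a robust front.}

Choose a $+$adequate diagram with as few crossings as possible. Each circle of its $0$-resolution meets at least two crossings, since a circle meeting only one is a kink whose removal preserves $+$adequacy. By \cite{Kal}, extending \cite{Ng1}, the diagram can be isotoped to a front $F$ with admissible $0$-resolution. This means that each circle has exactly two cusps, and the two arcs at each resolved double point lie on different circles.

A double point of $F$ becomes the braid
\[
\prod_{j=1}^N(\sigma_{N+j-1}\sigma_{N+j-2}\cdots\sigma_j)
\]
in $F^N$. Call its $N$ letters $\sigma_N$ the \textit{middle crossings}. Deleting them leaves $\Delta_N$ on the upper $N$ strands and $\Delta_N$ on the lower $N$ strands.

Let $G$ be $F^N[B]$ with all middle crossings deleted. It consists of disjoint pieces, one for each circle of the $0$-resolution. Each piece is the $N$-copy of a two-cusped circle, with at least two positive half twists, and perhaps $B$, inserted. Two of these half twists cancel the negative ones at the cusps. So the piece represents the closure of a positive braid $B'$, and has $\tb=|B'|-N$. Such fronts are sharp over every field by \cite[Proposition 8]{Ng1}, and so $G$ is sharp.

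Give the middle crossings distinct $x$ coordinates, and restore them one at a time from right to left. When we come to a given crossing, the front to its left still agrees with $G$, in which its two strands lie in different pieces. If we inserted $e_i$ there, its right cusp would not be closing. By Lemma~\ref{lem:sweep} and (R2), restoring the crossing preserves sharpness. Hence $F^N[B]$ is sharp.
\end{step}

\begin{step}\label{st:negative}
\textit{If $J$ is any knot and $q<p\,\mtb(J)$, then $J_{p,q}$ has a robust front with $\tb=pq$.}

Let $Z_p$ be the front tangle on $p$ strands in which the top strand zigzags across the others to the bottom. It has two cusps and represents the braid $\sigma_1^{-1}\cdots\sigma_{p-1}^{-1}$. Take a front $F_J$ for $J$ with $\tb=t=\mtb(J)$, and let $r=pt-q>0$. Then $F=F_J^p[Z_p^r]$ represents $J_{p,q}$, and $\tb(F)=p^2t-rp=pq$. We work in a rectangle just to the left of $Z_p^r$, where the top two strands of $F$ will be called $u$ and $v$.

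In $F^2$, the strand $u$ becomes strands $1,2$ and $v$ becomes strands $3,4$. The $2$-copy of $Z_p$ is the same braid as $Z_{2p}^2$. So $F^2$ consists of two parallel $(p,q)$ curves on the cabling torus, and the flat band between strands $2$ and $3$ lies in an annulus that they bound. Inserting $e_2$ cuts this annulus into a disk. With its components oriented oppositely, $F^2$ has $\tb=0$. Therefore $F^2[e_2]$ is an unknot with $\tb=-1$, which is sharp.

Now let $N=2h$. In $F^N$, the strands $u$ and $v$ become strands $1,\dots,N$ and $N+1,\dots,2N$. Let $E$ consist of $h$ nested right cusps, joining strands $N+1-j$ and $N+j$ for $1\le j\le h$, followed by the corresponding nested left cusps. Then $F^N[E]$ is a union of $h$ fronts isotopic to $F^2[e_2]$, the $j$th being formed from copies $j$ and $N+1-j$ of $F$. It is sharp by (R3).

We claim that $F^N[Be_iE]$ is not sharp, for any positive braid $B$ on the first $N$ strands and any $i<N$. If $i\ge h$, then strand $i+1$ runs from the left cusp of $e_i$ directly into a right cusp of $E$. That right cusp is not closing, so Lemma~\ref{lem:sweep} applies. If $i<h$, then strands $i$ and $i+1$ leave the left cusp of $e_i$ and pass above the cusps of $E$. They run in parallel along $F$ until they arrive at $v$ as strands $N+i$ and $N+i+1$, and they do not meet $B$ on the way. Slide the left cusp along them by a Legendrian isotopy. Strand $N+i$ now runs from it directly into a right cusp of $E$, which again is not closing. This proves the claim.

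By (R2) and induction on $|B|$, every $F^N[BE]$ is sharp. Applying (R1) $h$ times removes $E$, so $F^N[B]$ is sharp.
\end{step}

\begin{step}\label{st:positive}
\textit{If $K$ has a robust front $F$ with $\tb(F)=t$, and $q>pt$, then $K_{p,q}$ has a robust front with $\tb=pq-q+pt$.}

Take $F'=F^p[(\sigma_1\cdots\sigma_{p-1})^{q-pt}]$, which has $\tb=p^2t+(p-1)(q-pt)$. Any $(F')^N[B]$ is of the form $F^{pN}[B']$ with $B'$ positive, and so is sharp.
\end{step}

\begin{step}\label{st:sum}
\textit{If $K$ and $K'$ have robust fronts $F$ and $F'$, then $K\#K'$ has a robust front.}

Form $F\#F'$ by replacing the rightmost cusp of $F$ and the leftmost cusp of $F'$ by a neck of two parallel strands. In $(F\#F')^N[B]$, with $B$ on the $F$ side, cut the neck with $N$ nested tangles $e_i$. We get the split union of $F^N[B]$ and $(F')^N$, except that in each of them the $N$-copy of one cusp has been replaced by nested cusps. This replacement has the same effect on the link type and on $\tb$ as inserting $\Delta_N$. So both pieces are sharp, and (R3) and (R1) finish the step.
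\end{step}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The unknot has $\kappa=\mtb=-1$, so the first claim holds for it by Theorem~\ref{thm:main}. A nontrivial cable of the unknot is a torus knot. If it is positive, Step~\ref{st:adequate} applies. If it is negative, we can write it as a $(p,q)$ cable of the unknot with $q<-p$, and Step~\ref{st:negative} applies. The four steps now show inductively that every nontrivial knot in $\C$ has a robust front. The cabling formula records the values of $\tb$ in Steps~\ref{st:negative} and~\ref{st:positive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
A standard neighborhood of a representative with maximal $\tb$ shows that the width is at least $\mtb(K)$. Suppose that a convex torus bounding a solid torus of type $K$ has dividing slope $q/p>\mtb(K)$, with $p\ge1$. Legendrian realization of a curve parallel to the dividing set gives a representative of $K_{p,q}$ with $\tb=pq$. This contradicts the definition of $\mtb(K)$ if $p=1$, and Theorem~\ref{thm:sharp} if $p\ge2$.
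\end{proof}

\section{Computations}\label{sec:comp}

Here we show that each inequality in Theorem~\ref{thm:main} can be strict. Let $O$ be the two-cusped front of the unknot, so that $O^3[T]$ represents the closure of $\Delta_3^{-2}T$.

First consider the torus knot $T(3,-3j-1)$, with $j\ge1$. It has the twisted front $O^3[\Delta_3^{-(2j-2)}Z_3]$, with writhe $-6j-2$, $c=4$, and $2j-2$ boxes of size $3$. By Propositions~\ref{prop:twisted} and~\ref{prop:other}, the Khovanov, odd Khovanov, Kauffman and HOMFLYPT bounds are all at least $-8j-4$. By Step~\ref{st:negative}, $\kappa_\infty=\mtb=-9j-3$. So the stable bound improves on all four by at least $j-1$.

Among prime knots with at most $10$ crossings, the Khovanov bound fails only for the torus knot $\overline{10_{124}}$ and for $\overline{10_{132}}$ \cite{Ng1,Ng2}. Theorem~\ref{thm:sharp} takes care of the first. For the second we use the following values, which Ng \cite{Ng2} obtained by computer over $\Q$:
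\begin{gather*}
\mtb(\overline{10_{132}})=\msl(\overline{10_{132}})=-1,\\
\kappa(10_{132})\le-8,\qquad \kappa\big((\overline{10_{132}})^2_3\big)\le5 .
\end{gather*}
The two inequalities then hold over every field, by universal coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $C$ be the Legendrian clasp on strands $1$ and $2$, obtained from $e_1$ by pushing its two cusps through each other. It has $c(C)=1$ and two double points, one above the other. In the convention where $\sigma_1$ has fraction $1$, it is the rational tangle $1/2$. Consider the twisted front with one box
\[
D=O^3[\Delta_3^{-1}C],
\]
which represents the closure of $\Delta_3^{-3}C$.

The braid $\Delta_3^{-3}$ exchanges positions $1$ and $3$. It follows that $D$ is a knot, and we may orient it so that strands $1$ and $3$ run to the right and strand $2$ runs to the left, on both sides of $C$. Each of the three negative half twists then has writhe $+1$. The upper crossing of $C$ is between two rightward arcs and the lower one is between two leftward arcs, so both are positive. Hence $w(D)=5$ and $c(D)=4$, and
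\[
\tb(D)=5-4-\tfrac32=-\tfrac12 .
\]

To identify the knot, note that
\[
\Delta_3^3=\sigma_1\Delta_3\sigma_1\Delta_3\sigma_1=\sigma_1^2\sigma_2\sigma_1^3\sigma_2\sigma_1^2 .
\]
So $D$ represents the closure of $\sigma_2^{-1}\sigma_1^{-3}\sigma_2^{-1}R$, where $R=\sigma_1^{-2}C\sigma_1^{-2}$ is the rational tangle $-7/2$. On the sphere, the closure of $\sigma_2^{-1}\sigma_1^{-3}\sigma_2^{-1}\sigma_1^{a}$ is the pretzel diagram with columns $a,-3,2$, the two letters $\sigma_2^{-1}$ forming the last column. Putting $R$ in place of $\sigma_1^a$ gives, up to mirroring, the Montesinos knot $M(2/7,1/3,-1/2)$. Its Conway notation is $23,3,2-$, so it is $10_{132}$ \cite{Rol}. Proposition~\ref{prop:twisted} gives $\kappa(D)\ge0$, and therefore $D$ represents $\overline{10_{132}}$. Thus $\ttb(K_1)\ge-1/2$.

For the opposite inequality, let $F$ be a front for $K_1$ with $\tb=-1$. Then $F^2[\Delta_2^8]$ represents $(K_1)^2_3$ and has $\tb=4$, so its defect is at most $1$. By Lemma~\ref{lem:stable}, the defect is still at most $1$ after more positive twists are added. Hence $\kappa_2(K_1)\le2\,\tb(F)+1=-1$, and Theorem~\ref{thm:main} gives $\kappa_\infty(K_1)=\ttb(K_1)=-1/2$.

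Joining $r$ copies of $D$ at their outermost cusps gives a twisted front for $K_r$ with $\tb=-r/2+(r-1)=r/2-1$. On the other hand, every Legendrian representative of a connected sum is a Legendrian connected sum \cite{EH2}. So $\mtb+1$ and $\msl+1$ are additive, and $\mtb(K_r)=\msl(K_r)=-1$. The remaining claims follow from Theorem~\ref{thm:sat} and Proposition~\ref{prop:other}.
\end{proof}

The gap is also unbounded for prime knots. For large $q$, the $(p,q)$ cable of $\overline{10_{132}}$ has $\mtb=pq-q-p$ by \cite{CEM}, while \eqref{eq:cabletb} gives $\ttb\ge pq-q-p/2$.

Our last examples show that the limit in the definition of $\kappa_\infty$ is needed.

\begin{proposition}\label{prop:denominator}
For every $p\ge2$ there is a three-component link $L$ with $\kappa_\infty(L)=\mtb(L)+1/p$.
\end{proposition}

\begin{proof}
The $2$-copy of any knot front is sharp, by (R1), since inserting $e_1$ turns it into an unknot with $\tb=-1$. Note also that for a sharp front, $\lambda$ is the sum of the $\tb$'s of the components.

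Let $U\cup U'$ be the $(2,-4)$ torus link. The $2$-copy $F$ of a once stabilized unknot is a sharp front for it, whose components have $\tb$'s $(-2,-2)$. The front $O^2[Z_2Z_2^{(1)}]$ has both zigzags on one component, and realizes $(-1,-3)$. Let $J$ be the $(p,1)$ cable of $U'$, and put $f=-p-2$. Cabling these two fronts as in Step~\ref{st:positive} gives fronts for $U\cup J$ with
\begin{equation}\label{eq:two}
(t_1,t_2)=(-2,\,f+1)\quad\text{and}\quad(t_1,t_2)=(-1,\,f+1-p),
\end{equation}
where $t_1=\tb(U)$ and $t_2=\tb(J)$. Set $L=U\cup J^2_f$ and $\ell=2f-2+2\lk(L)$. Stabilizing $J$ once in the first front and doubling it shows that $\mtb(L)\ge\ell$. It is therefore enough to prove that $\kappa_\infty(L)=\ell+1/p$. Below, $g$ is a large framing.

\textit{Upper bound.} The link $L^{2p}_g$ is the union of two copies of $U^p_g\cup J$ and $2p-1$ copies of $J^2_f$, and $\lambda(J^2_f)=2f$. The front $F^p$, with a full twist inserted in each of its two bundles, is a union of $p$ copies of $F$ and so is sharp. By Lemma~\ref{lem:stable} with $a=2$, it stays sharp when we insert the further positive braids that turn it into $U^p_g\cup J$. Hence $\lambda(U^p_g\cup J)=-2p+f+1$. By \eqref{eq:BS},
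\[
\lambda(L^{2p}_g)\le2(-2p+f+1)+(2p-1)\,2f=2p(2f-2)+2,
\]
and so $\kappa_\infty(L)\le\ell+1/p$.

\textit{Lower bound.} Let $D$ be a diagram of $U\cup J$ whose components have self-writhes $g$ and $f$. Write $D^{(n,k)}[T]$ for its blackboard cable with $n$ strands along $U$, $k$ strands along $J$, and $T$ inserted along $J$. Then $L^n_g$ is represented by $D^{(n,2n)}[B]$, where $B$ consists of $g-f$ positive full twists on each half of the strands. Apply Lemma~\ref{lem:expand} with $a=2$, and slide $Y$ around $J$. This gives $k\le2n$ and a front tangle $Q$ with
\[
\lambda(L^n_g)-ng-2nf=\beta(D^{(n,2n)}[B])\ge\beta(D^{(n,k)}[Q\Delta_k^2])+c(Q).
\]
Take either front from \eqref{eq:two}, and form its Legendrian satellite with patterns $\Delta_n^{2(g-t_1)}$ and $Q\Delta_k^{2(f+1-t_2)}$. This represents the same link as $D^{(n,k)}[Q\Delta_k^2]$. By the formula for the writhe of a half twist, it has
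\[
\tb=w(D^{(n,k)}[Q\Delta_k^2])-c(Q)+n(t_1-g)+k(t_2-f).
\]
The Khovanov bound for this satellite gives $\lambda(L^n_g)\ge2nf+nt_1+k(t_2-f)$. Average the two choices in \eqref{eq:two} with weights $(p-1)/p$ and $1/p$. The terms in $k$ cancel, leaving $\lambda(L^n_g)\ge n(2f-2+1/p)$. Thus $\kappa_\infty(L)\ge\ell+1/p$.
\end{proof}

For $p\ge3$ this link has $\ttb<\kappa_\infty$, since $\ttb\in\frac12\mathbb{Z}$. Each $\kappa_n$ is an integer, so $\kappa_n(L)\ge n\ell+1$ for all $n$. Since $\kappa_n$ is additive under split union, the split union of $p-1$ copies of $L$ has $\lfloor\kappa_\infty\rfloor=\mtb$, but $\kappa_n/n\ge\mtb+1$ for every $n<p$.

The Khovanov and Kauffman bounds are incomparable \cite{Ng1}. The example $T(5,-4)$ given there, on which the Kauffman bound is better, lies in $\C$, so the stable bound is sharp for it. We do not know whether $\kappa_\infty$ is always at most the Kauffman bound, or whether it is always rational.

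\begin{thebibliography}{99}

\bibitem{BS} J. Batson and C. Seed, A link-splitting spectral sequence in Khovanov homology, \textit{Duke Math. J.} \textbf{164} (2015); arXiv:1303.6240.

\bibitem{CEM} A. Chakraborty, J. Etnyre and H. Min, Cabling Legendrian and transverse knots, arXiv:2012.12148.

\bibitem{CH} B. Cooper and M. Hogancamp, An exceptional collection for Khovanov homology, \textit{Algebr. Geom. Topol.} \textbf{15} (2015).

\bibitem{EH1} J. Etnyre and K. Honda, Knots and contact geometry I: torus knots and the figure eight knot, \textit{J. Symplectic Geom.} \textbf{1} (2001).

\bibitem{EH2} J. Etnyre and K. Honda, On connected sums and Legendrian knots, \textit{Adv. Math.} \textbf{179} (2003).

\bibitem{EH3} J. Etnyre and K. Honda, Cabling and transverse simplicity, \textit{Ann. of Math.} \textbf{162} (2005).

\bibitem{GSY} R. Guadagni, J. Sabloff and M. Yacavone, Legendrian satellites and decomposable cobordisms, \textit{J. Knot Theory Ramifications} \textbf{31} (2022).

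\bibitem{Kal} T. K\'alm\'an, Maximal Thurston--Bennequin number of $+$adequate links, \textit{Proc. Amer. Math. Soc.} \textbf{136} (2008); arXiv:math/0610659.

\bibitem{Kaw} K. Kawamuro, The algebraic crossing number and the braid index of knots and links, \textit{Algebr. Geom. Topol.} \textbf{6} (2006); arXiv:0907.1019.

\bibitem{LS} T. Lidman and S. Sivek, Contact structures and reducible surgeries, \textit{Compos. Math.} \textbf{152} (2016); arXiv:1410.0303.

\bibitem{Ng1} L. Ng, A Legendrian Thurston--Bennequin bound from Khovanov homology, \textit{Algebr. Geom. Topol.} \textbf{5} (2005), 1637--1653.

\bibitem{Ng2} L. Ng, On arc index and maximal Thurston--Bennequin number, \textit{J. Knot Theory Ramifications} \textbf{21} (2012); arXiv:math/0612356.

\bibitem{Ng3} L. Ng, A skein approach to Bennequin type inequalities, \textit{Int. Math. Res. Not.} (2008); arXiv:0709.2141.

\bibitem{NR} L. Ng and D. Rutherford, Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra, \textit{Algebr. Geom. Topol.} \textbf{13} (2013); arXiv:1206.2259.

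\bibitem{NT} L. Ng and L. Traynor, Legendrian solid-torus links, \textit{J. Symplectic Geom.} \textbf{2} (2004).

\bibitem{ORS} P. Ozsv\'ath, J. Rasmussen and Z. Szab\'o, Odd Khovanov homology, \textit{Algebr. Geom. Topol.} \textbf{13} (2013).

\bibitem{Rol} D. Rolfsen, \textit{Knots and links}, Publish or Perish, 1976.

\bibitem{Roz} L. Rozansky, An infinite torus braid yields a categorified Jones--Wenzl projector, \textit{Fund. Math.} \textbf{225} (2014).

\bibitem{Shu} A. Shumakovitch, Patterns in odd Khovanov homology, \textit{J. Knot Theory Ramifications} \textbf{20} (2011); arXiv:1101.5607.

\bibitem{Siv} S. Sivek, The contact homology of Legendrian knots with maximal Thurston--Bennequin invariant, \textit{J. Symplectic Geom.} \textbf{11} (2013).

\bibitem{Sto} A. Stoimenow, On the crossing number of positive knots and braids and braid index criteria of Jones and Morton--Williams--Franks, arXiv:math/0110016.

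\bibitem{Yas} K. Yasui, Maximal Thurston--Bennequin number and reducible Legendrian surgery, \textit{Compos. Math.} \textbf{152} (2016); arXiv:1508.05615.

\end{thebibliography}

\end{document}
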